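\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rotational symmetry of stable capillary hypersurfaces]{Rotational symmetry of stable capillary hypersurfaces in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Capillary hypersurfaces, constant mean curvature, stability, rotational symmetry}
\subjclass[2020]{53A10, 49Q10, 53C42, 76B45}

\begin{document}

\begin{abstract}
We consider compact stable capillary hypersurfaces immersed in $\R^{n+1}$ with boundary on parallel hyperplanes. No restriction is placed on the contact angles or the topology, and the boundary may have self-intersections. We show that the hypersurface is an embedded hypersurface of revolution when:
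\begin{enumerate}
\item $n\geq 3$;
\item $n=2$ and the surface is minimal, or its enclosed volume lies outside an explicit bounded interval;
\item $n\geq 2$ and the boundary lies in one hyperplane, the angle being allowed to depend on the boundary component. The hypersurface is then a spherical cap.
\end{enumerate}
Case (1) confirms and extends a conjecture of Ainouz and Souam, and case (3) solves a problem of Souam. We deduce (1) from a symmetry theorem valid in every product $\R^k\times M$ with $k\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal B\subset\R^{n+1}$ be a closed domain with smooth boundary. A compact hypersurface in $\mathcal B$ with boundary on $\partial\mathcal B$ is called capillary if it has constant mean curvature (CMC) and its angle of contact $\theta$ with $\partial\mathcal B$ is constant along each boundary component. For $\theta=\pi/2$ one speaks of a free boundary hypersurface.

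These hypersurfaces describe a weightless liquid at rest in the container $\mathcal B$. They are the critical points, at fixed volume, of the area of the interface minus $\cos\theta$ times the wetted area \cite{finn}. They are called stable when the second variation of this energy at fixed volume is nonnegative. If $\mathcal B$ is a slab, that is, the region between two parallel hyperplanes, this is the classical problem of a liquid bridge between two plates.

An embedded capillary hypersurface in a slab, with one contact angle on each wall, is rotationally symmetric by the method of moving planes \cite{wente80}. The stability of the rotational examples was analyzed by Athanassenas \cite{athanassenas}, Vogel \cite{vogel1,vogel2}, Zhou \cite{zhou} and Pedrosa and Ritor\'e \cite{pedrosa-ritore}. For immersions, symmetry fails in every dimension. Wente \cite{wente95} found non-rotational capillary annuli in a slab of $\R^3$, and for $n\geq3$ it suffices to take a right cylinder over one of the non-round closed CMC hypersurfaces of $\R^n$ constructed in \cite{wente86,hsiang}.

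One expects stability to restore symmetry. This is so for closed hypersurfaces, by Barbosa and do Carmo \cite{barbosa-docarmo}, and in a ball, by Wang and Xia \cite{wang-xia}. In a half-space, after partial results in \cite{marinov,choe-koiso,ainouz-souam}, Souam \cite{souam-planar} proved that a stable immersion with a single contact angle is a spherical cap. He left open the case where the angle depends on the boundary component. These three theorems are proved by showing that the hypersurface is totally umbilical, which is false in a slab. There, Ainouz and Souam \cite{ainouz-souam} obtained rotational symmetry for stable surfaces of genus zero in $\R^3$, and for stable free boundary hypersurfaces all of whose boundary components are embedded. Souam \cite{souam-slabs} extended both results to other ambient spaces under the same hypotheses. For free boundary surfaces in $\R^3$ the embeddedness hypothesis is unnecessary, by work of Ros \cite{ros}, and it was conjectured in \cite[Section 4]{ainouz-souam} that it is also unnecessary for $n\geq3$.

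Here we prove this conjecture and remove the restriction on the angle as well. We allow the boundary components to lie in any number of parallel hyperplanes, each component with its own contact angle, and we do not require the hypersurface to stay between these hyperplanes. We show that a stable immersion is an embedding onto a hypersurface of revolution in the following cases:
\begin{enumerate}
\item $n\geq3$, with no further hypothesis (Theorem \ref{thm:slab});
\item $n=2$, the genus is arbitrary, and the surface is minimal or its enclosed volume lies outside an explicit bounded interval (Theorem \ref{thm:surfaces});
\item $n\geq2$ and the whole boundary lies in one hyperplane. The hypersurface is then a spherical cap, which answers the question in \cite{souam-planar} (Theorem \ref{thm:halfspace}).
\end{enumerate}
Case (1) comes from a more general fact: in a product $\R^k\times M$ with $k\geq3$, stability forces invariance under the rotations of $\R^k$ about some point (Theorem \ref{thm:product}). The symmetry problem in a slab is thus solved for all $n\geq3$. For $n=2$ one case remains open; it is described in Remark \ref{rem:open}.

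\section{Preliminaries}

\subsection{Capillary immersions and their stability}

Let $k\geq2$ and let $M$ be an oriented Riemannian manifold of dimension $n+1-k$. Throughout, $\Sigma$ is a compact, connected, orientable $n$-manifold and
\[
\psi=(x,z):\Sigma\to\R^k\times M
\]
is an immersion, smooth up to the boundary, with unit normal $N$. We write $D$ for the ambient connection, $\sigma(X,Y)=-\langle D_XN,Y\rangle$ for the second fundamental form, $H=\frac1n\operatorname{tr}\sigma$ for the mean curvature and $\nu$ for the exterior unit conormal along $\partial\Sigma$. We put
\[
\xi=\text{the $\R^k$-component of }N,\qquad s=|\xi|.
\]

We call $\psi$ a \emph{capillary immersion} if $H$ is constant and each component of $\partial\Sigma$ is mapped into a hypersurface of the form $\R^k\times S$, with $S\subset M$, which $\psi$ meets there at a constant angle $\theta\in(0,\pi)$. Both $S$ and $\theta$ may depend on the component, and $\partial\Sigma$ may be empty. We choose $N$ so that $H\geq0$. Along $\partial\Sigma$, let $\bar N$ be the unit normal of $\R^k\times S$ with $\langle\bar N,\nu\rangle>0$. The angle $\theta$ is the one between $N$ and $\bar N$, so that
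\begin{equation}\label{eq:frames}
N=\cos\theta\,\bar N-\sin\theta\,\bar\nu,\qquad \nu=\sin\theta\,\bar N+\cos\theta\,\bar\nu,
\end{equation}
where $\bar\nu$ is a unit normal to $\partial\Sigma$ in $\R^k\times S$.

Our main concern is the case $k=n$, $M=\R$ and $\partial\Sigma\neq\emptyset$. We then say that $\psi:\Sigma\to\R^{n+1}$ is \emph{supported by horizontal hyperplanes}. This includes all capillary immersions into a horizontal slab or half-space. In this case $s=|\nabla z|$ on $\Sigma$, and $s=\sin\theta>0$ on $\partial\Sigma$.

The second variation of the energy is given by the index form (see \cite{ros-souam,ainouz-souam})
\[
\I(f,g)=\int_\Sigma\Big(\langle\nabla f,\nabla g\rangle-\big(|\sigma|^2+\operatorname{Ric}(N)\big)fg\Big)\,d\Sigma-\int_{\partial\Sigma}q\,fg\,d(\partial\Sigma),
\]
where
\[
q=\frac{1}{\sin\theta}\,\II(\bar\nu,\bar\nu)+\cot\theta\,\sigma(\nu,\nu),\qquad \II(X,Y)=\langle D_X\bar N,Y\rangle.
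\]
The immersion is \emph{stable} if $\I(f,f)\geq0$ for every $f\in H^1(\Sigma)$ with $\int_\Sigma f\,d\Sigma=0$. For maps $f,g$ with values in a Euclidean space, $\I(f,g)$ denotes the sum of the $\I(f_i,g_i)$ over the components in an orthonormal basis. The stability inequality then holds for vector-valued $f$ too. Some of our test functions will be singular, and we will use stability in the following form.

\begin{lemma}\label{lem:limit}
Let $\psi$ be stable and let $f_\ep$, $0<\ep\leq1$, be uniformly bounded smooth maps from $\Sigma$ to a Euclidean space, with $\int_\Sigma f_\ep\,d\Sigma\to0$ as $\ep\to0$. Then $\liminf_{\ep\to0}\I(f_\ep,f_\ep)\geq0$.
\end{lemma}

\begin{proof}
Let $m_\ep$ be the mean value of $f_\ep$. By stability,
\[
\I(f_\ep,f_\ep)\geq2\I(f_\ep,m_\ep)-\I(m_\ep,m_\ep).
\]
The right-hand side contains no derivative of $f_\ep$, so it tends to $0$ with $m_\ep$.
\end{proof}

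We call a smooth function $w$ \emph{null} if $\I(w,g)=0$ for all $g\in H^1(\Sigma)$, that is, if
\[
\Delta w+\big(|\sigma|^2+\operatorname{Ric}(N)\big)w=0\ \text{ on }\Sigma,\qquad \frac{\partial w}{\partial\nu}=q\,w\ \text{ on }\partial\Sigma.
\]
A vector-valued map is null if its components are. The next lemma is well known.

\begin{lemma}\label{lem:killing}
For a capillary immersion, the maps $\xi:\Sigma\to\R^k$ and $x\wedge\xi:\Sigma\to\Lambda^2\R^k$ are null.
\end{lemma}

\begin{proof}
Their components have the form $w=\langle K,N\rangle$, with $K$ a Killing field of $\R^k$. The interior equation expresses that the flow of $K$ preserves mean curvature. Along $\partial\Sigma$ the field $K$ is tangent to $\R^k\times S$, so $K=K_0+\lambda\bar\nu$ with $K_0$ tangent to $\partial\Sigma$, and $w=-\lambda\sin\theta$. Since $DK$ is skew-symmetric, \eqref{eq:frames} gives $\langle D_\nu K,N\rangle=\langle D_{\bar\nu}K,\bar N\rangle=-\II(\bar\nu,K)$. Differentiating $\langle N,\bar N\rangle=\cos\theta$ along $K_0$ gives $\sigma(K_0,\nu)+\II(K_0,\bar\nu)=0$. Hence
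\begin{align*}
\frac{\partial w}{\partial\nu}&=-\II(\bar\nu,K_0+\lambda\bar\nu)-\sigma(\nu,K_0+\lambda\cos\theta\,\nu)\\
&=-\lambda\big(\II(\bar\nu,\bar\nu)+\cos\theta\,\sigma(\nu,\nu)\big)=q\,w.\qedhere
\end{align*}
\end{proof}

\subsection{Some integral formulae}

In what follows $\psi$ is a capillary immersion. A Greek subscript $\alpha=1,\dots,n$ denotes differentiation along the $\alpha$-th vector of a local orthonormal frame of $\Sigma$. Since this frame and $N$ form an orthonormal basis of the ambient tangent space,
\begin{equation}\label{eq:trace}
\sum_\alpha\langle x_\alpha,e\rangle^2=|e|^2-\langle\xi,e\rangle^2\qquad\text{for all }e\in\R^k.
\end{equation}
We define the \emph{algebraic enclosed volume} by
\[
V=-\frac1k\int_\Sigma\langle x,\xi\rangle\,d\Sigma.
\]
For an embedded drop with $N$ pointing inwards, this is the volume of the drop.

\begin{lemma}\label{lem:volume}
We have $\int_\Sigma\xi\,d\Sigma=0$, so $V$ does not depend on the origin of $\R^k$. Moreover $\int_\Sigma\langle x,e\rangle\langle\xi,e\rangle\,d\Sigma=-V$ for every unit vector $e\in\R^k$.
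\end{lemma}

\begin{proof}
Let $X$ be a divergence-free vector field on $\R^k$. Its contraction with the volume form of $\R^k$ is an exact form $d\lambda$. If $\Omega$ is the volume form of $M$, then $\langle X,N\rangle\,d\Sigma=\pm d\,\psi^*(\lambda\wedge\Omega)$. The pull-back of $\Omega$ to $\partial\Sigma$ is zero, because $\dim S<\dim M$. By Stokes' theorem, $\int_\Sigma\langle X,N\rangle\,d\Sigma=0$. Apply this to $X=e$ and to $X=\langle x,e\rangle e-x/k$.
\end{proof}

The following identity is our main tool. No curvature term and no boundary term appears on its right-hand side. For $Y\in\R^k$ we denote by $\iota_Y$ the interior product on $\Lambda^*\R^k$, which is the adjoint of $\mathsf e_Y=Y\wedge\cdot\,$.

\begin{proposition}\label{prop:identity}
Let $w:\Sigma\to\Lambda^l\R^k$ be null and let $Y:\Sigma\to\R^k$ be smooth. Then
\[
\I(\iota_Yw,\iota_Yw)-\I(Y\wedge w,Y\wedge w)=\int_\Sigma\sum_\alpha\Big(|\iota_{Y_\alpha}w|^2-|Y_\alpha\wedge w|^2\Big)\,d\Sigma.
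\]
\end{proposition}

\begin{proof}
Let $A$ be a smooth map from $\Sigma$ to the endomorphisms of $\Lambda^*\R^k$. Since $w$ is null, $\I(w,A^*Aw)=0$. When we subtract this from $\I(Aw,Aw)$, the terms without derivatives cancel, both on $\Sigma$ and on $\partial\Sigma$. This leaves
\begin{align*}
\I(Aw,Aw)&=\int_\Sigma\sum_\alpha\Big(|A_\alpha w+Aw_\alpha|^2-\langle w_\alpha,(A^*Aw)_\alpha\rangle\Big)\,d\Sigma\\
&=\int_\Sigma\sum_\alpha\Big(|A_\alpha w|^2+\big\langle(A^*A_\alpha-A_\alpha^*A)w,w_\alpha\big\rangle\Big)\,d\Sigma.
\end{align*}
The relation $\iota_Y\mathsf e_Z+\mathsf e_Z\iota_Y=\langle Y,Z\rangle\,\mathrm{Id}$ implies
\[
\mathsf e_Y\iota_{Y_\alpha}-\mathsf e_{Y_\alpha}\iota_Y=\iota_Y\mathsf e_{Y_\alpha}-\iota_{Y_\alpha}\mathsf e_Y.
\]
So $A^*A_\alpha-A_\alpha^*A$ is the same for $A=\iota_Y$ as for $A=\mathsf e_Y$. Subtracting the formulae for these two choices gives the result.
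\end{proof}

\begin{lemma}\label{lem:nonzero}
If $\psi$ is stable and $\xi\not\equiv0$, then $V\neq0$.
\end{lemma}

\begin{proof}
Take $w=\xi$ and $Y=x$ in Proposition \ref{prop:identity}, and set $u=\langle x,\xi\rangle$. By \eqref{eq:trace}, $\sum_\alpha\langle x_\alpha,\xi\rangle^2=s^2-s^4$ and $\sum_\alpha|x_\alpha|^2=k-s^2$. It follows that $\sum_\alpha|x_\alpha\wedge\xi|^2=(k-1)s^2$. As $x\wedge\xi$ is null, we get
\[
\I(u,u)=-\int_\Sigma s^2(k-2+s^2)\,d\Sigma<0.
\]
By stability, $\int_\Sigma u\,d\Sigma\neq0$.
\end{proof}

\subsection{Stable immersions with rotational symmetry}\label{sub:rotational}

Suppose that $(x-a)\wedge\xi\equiv0$ for some $a\in\R^k$. Then the infinitesimal rotations of $\R^k$ about $a$ are tangent to $\Sigma$. They are also tangent to the supporting hypersurfaces, and hence to $\partial\Sigma$ by transversality. They therefore generate flows on $\Sigma$ which $\psi$ carries to the rotations. In particular $\psi(\Sigma)$ is invariant under the rotations of $\R^k$ about $a$.

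In $\R^{n+1}$, stability then gives embeddedness. We need the following Courant-type argument, taken from the proof of \cite[Theorem 3.1]{ainouz-souam}.

\begin{lemma}\label{lem:nodal}
If $\psi$ is stable and $w$ is a null function, then $\{w\neq0\}$ has at most two connected components.
\end{lemma}

\begin{proof}
Suppose $\Omega_1,\Omega_2,\Omega_3$ are distinct components. Let $w_i\in H^1(\Sigma)$ be equal to $w$ on $\Omega_i$ and to $0$ elsewhere. Then $\I(w_i,w_i)=\I(w,w_i)=0$ and $\I(w_1,w_2)=0$. Choose $t$ so that $f=w_1+tw_2$ has mean value zero. By stability, $f$ minimizes $\I$ among functions of mean value zero. So $f$ is smooth in the interior and $\Delta f+(|\sigma|^2+\operatorname{Ric}(N))f$ is constant. As $f=0$ on $\Omega_3$, this constant is zero, and $f\equiv0$ by unique continuation. This contradicts $f\neq0$ on $\Omega_1$.
\end{proof}

By a \emph{Delaunay bridge} we mean a CMC hypersurface of the form
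\[
\{(x,z)\in\R^n\times[z_0,z_1]\ :\ |x-a|=\rho(z)\},
\]
where $a\in\R^n$, $z_0<z_1$ and $\rho$ is smooth and positive on $[z_0,z_1]$.

\begin{proposition}\label{prop:rotational}
Let $\psi:\Sigma\to\R^{n+1}$, $n\geq2$, be a stable capillary immersion supported by horizontal hyperplanes, with $(x-a)\wedge\xi\equiv0$ for some $a\in\R^n$. Then $\psi$ is an embedding onto a spherical cap or a Delaunay bridge.
\end{proposition}

\begin{proof}
We may take $a=0$. At a point where $x=0$, differentiating $x\wedge\xi=0$ gives $dx(X)\wedge\xi=0$ for all tangent vectors $X$. Taking for $X$ a nonzero horizontal vector orthogonal to $\xi$, we find $\xi=0$. Such a point is therefore interior, and near it $\psi$ is a graph over a horizontal ball. So there are finitely many of these points, and $\Sigma_0=\{x\neq0\}$ is connected. On $\Sigma_0$ we have $\xi=g\,x/|x|$, where $g$ is smooth and invariant under the rotations.

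We claim that $g$ has no zeros. If $g$ took both signs, the four open sets $\{\pm g>0,\ \pm x_1>0\}$ would be non-empty. They partition $\{\xi_1\neq0\}$, which contradicts Lemma \ref{lem:nodal}. So $g$ does not change sign. Suppose that $g(p)=0$. Then $p$ is interior, since $|g|=\sin\theta$ on $\partial\Sigma$. The null function $w=\langle\xi,x(p)\rangle$ vanishes at $p$ and does not change sign near $p$. By the strong maximum principle and unique continuation, $w\equiv0$. This is impossible, because $g\neq0$ on $\partial\Sigma$ and $x/|x|$ takes all values in $\mathbb S^{n-1}$ there. The claim follows.

Thus $|\nabla z|=|g|>0$ on $\Sigma_0$. Fix a component $\Gamma$ of $\partial\Sigma$. The rotations act transitively on $\Gamma$, and $\pi=x/|x|:\Gamma\to\mathbb S^{n-1}$ is a covering. Follow the flow of $\pm\nabla z/|\nabla z|^2$ inwards from $\Gamma$. It commutes with the rotations and preserves $x/|x|$. Since $z$ is bounded, after a common finite time the trajectories either all reach $\partial\Sigma$, or all converge to one point of $\Sigma\setminus\Sigma_0$. The region they sweep out, together with that point in the second case, is open and closed in $\Sigma$. So $\Sigma_0$ is identified with $\Gamma\times J$ for an interval $J$, and
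\[
\psi(\gamma,z)=(\rho(z)\,\pi(\gamma),z)
\]
with $\rho$ smooth and positive. If $\pi$ has $d$ sheets, then $\{\xi_1\neq0\}$ has $2d$ components. Hence $d=1$ by Lemma \ref{lem:nodal}, and $\psi$ is an embedding.

In the first case $\psi(\Sigma)$ is a Delaunay bridge. In the second it is a non-planar CMC hypersurface of revolution which crosses its axis, hence a spherical cap.
\end{proof}

\section{Stable capillary hypersurfaces in a slab in $\R^{n+1}$, $n\geq3$}

We first prove the symmetry theorem in products. Fix $a\in\R^k$. To each $e\in\R^k$ we associate the vector field
\[
|x-a|\,e-\frac{\langle x-a,e\rangle}{|x-a|}\,(x-a).
\]
It is tangent to the spheres centered at $a$ and conformal on each of them. Its normal component vanishes on every hypersurface that is rotationally symmetric about $a$, whatever the profile, and this is why it suits the slab. Summing second variations over the conformal fields of a sphere is an idea of Lawson and Simons \cite{lawson-simons}. Choosing the center by a degree argument, so that the test functions have mean value zero, follows Weinberger \cite{weinberger} and Hersch \cite{hersch}.

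\begin{theorem}\label{thm:product}
Let $\psi:\Sigma\to\R^k\times M$, $k\geq3$, be a stable capillary immersion, with or without boundary. Then there is $a\in\R^k$ such that $(x-a)\wedge\xi\equiv0$. In particular, $\psi(\Sigma)$ is invariant under the rotations of $\R^k$ about $a$.
\end{theorem}

\begin{proof}
There is nothing to prove if $\xi\equiv0$. So we may assume $V\neq0$, by Lemma \ref{lem:nonzero}. For $a\in\R^k$ define $F_a:\Sigma\to\R^k$ by
\[
F_a=|x-a|\,\xi-\frac{\langle x-a,\xi\rangle}{|x-a|}\,(x-a),
\]
with $F_a=0$ where $x=a$. Since $|F_a|\leq|x-a|$, the value $F_a(p)$ depends continuously on $(a,p)$. Hence $\Phi(a)=\int_\Sigma F_a\,d\Sigma$ is a continuous map from $\R^k$ to itself.

We claim that $\Phi$ has a zero. Write $a=Re$ with $R>0$ and $|e|=1$. Since $\langle F_a,x-a\rangle=0$, we have $\langle F_a,e\rangle=\langle F_a/R,x\rangle$. As $R\to\infty$, $F_a/R$ converges to $\xi-\langle\xi,e\rangle e$, uniformly on $\Sigma$ and in $e$. By Lemma \ref{lem:volume},
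\[
\langle\Phi(Re),e\rangle\longrightarrow\int_\Sigma\big(\langle x,\xi\rangle-\langle x,e\rangle\langle\xi,e\rangle\big)\,d\Sigma=-(k-1)V\neq0,
\]
uniformly in $e$. So on a large sphere $\Phi$ points everywhere outwards or everywhere inwards, and the claim follows from Brouwer's theorem. We move the origin of $\R^k$ to a zero of $\Phi$, so that
\begin{equation}\label{eq:balanced}
\int_\Sigma F_0\,d\Sigma=0.
\end{equation}

For $0<\ep\leq1$ put $r=|x|$, $r_\ep=\sqrt{r^2+\ep^2}$ and
\[
w=x\wedge\xi,\qquad Y=\frac{x}{r_\ep},\qquad f_\ep=\iota_Yw=\frac{r^2\xi-\langle x,\xi\rangle x}{r_\ep}=\frac{r}{r_\ep}\,F_0.
\]
The maps $f_\ep$ are smooth, uniformly bounded, and converge uniformly to $F_0$. By \eqref{eq:balanced} and Lemma \ref{lem:limit},
\begin{equation}\label{eq:liminf}
\liminf_{\ep\to0}\I(f_\ep,f_\ep)\geq0.
\end{equation}
On the other hand, $w$ is null and $Y\wedge w=0$. Proposition \ref{prop:identity} gives
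\[
\I(f_\ep,f_\ep)=\int_\Sigma Q_\ep\,d\Sigma,\qquad Q_\ep=\sum_\alpha\Big(|\iota_{Y_\alpha}w|^2-|Y_\alpha\wedge w|^2\Big).
\]

Clearly $Q_\ep=0$ where $w=0$. At a point where $w\neq0$, set $\eta=|w|/r\in(0,1]$ and choose an orthonormal basis $e_1,\dots,e_k$ of $\R^k$ such that, at this point,
\[
x=re_1,\qquad\xi=\xi_1e_1+\eta e_2,\qquad w=r\eta\,e_1\wedge e_2.
\]
For any $Z=\sum_iZ_ie_i$ we then have
\[
|\iota_Zw|^2-|Z\wedge w|^2=r^2\eta^2\big(Z_1^2+Z_2^2-Z_3^2-\dots-Z_k^2\big).
\]
The derivative $Y_\alpha=x_\alpha/r_\ep-\langle x,x_\alpha\rangle x/r_\ep^3$ has components
\[
\langle Y_\alpha,e_1\rangle=\frac{\ep^2}{r_\ep^3}\langle x_\alpha,e_1\rangle,\qquad \langle Y_\alpha,e_i\rangle=\frac1{r_\ep}\langle x_\alpha,e_i\rangle\quad(i\geq2).
\]
By \eqref{eq:trace}, the sum $\sum_\alpha\langle x_\alpha,e_i\rangle^2$ equals $1-\xi_1^2$ for $i=1$, equals $1-\eta^2$ for $i=2$, and equals $1$ for $i\geq3$. Therefore
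\[
Q_\ep=\frac{r^2\eta^2}{r_\ep^2}\Big(\frac{\ep^4}{r_\ep^4}(1-\xi_1^2)+(1-\eta^2)-(k-2)\Big).
\]
In particular $|Q_\ep|\leq k$, and dominated convergence yields
\begin{equation}\label{eq:main}
\lim_{\ep\to0}\I(f_\ep,f_\ep)=-\int_{\{w\neq0\}}\eta^2\,(k-3+\eta^2)\,d\Sigma.
\end{equation}
Since $k\geq3$, the integrand is positive. By \eqref{eq:liminf}, the open set $\{w\neq0\}$ is empty. The last assertion of the theorem was explained in Section \ref{sub:rotational}.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:slab}
Let $\psi:\Sigma\to\R^{n+1}$, $n\geq3$, be a capillary immersion into a horizontal slab or, more generally, one supported by horizontal hyperplanes, with arbitrary contact angles in $(0,\pi)$.

If $\psi$ is stable, then it is an embedding onto a spherical cap or a Delaunay bridge.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:product} with $k=n$ and $M=\R$, and then Proposition \ref{prop:rotational}.
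\end{proof}

\begin{remark}
Theorem 4.1 of \cite{ainouz-souam} states that a stable free boundary hypersurface joining the two walls of a slab is a circular cylinder or a rotational vertical graph, provided each of its boundary components is embedded. By Theorem \ref{thm:slab} this proviso always holds for $n\geq3$, as conjectured there.
\end{remark}

\begin{remark}
Theorem \ref{thm:product} involves no curvature condition on $M$ or on the supports. It applies, for instance, to closed stable CMC immersions into $\R^k\times\mathbb S^m$, or into the product of $\R^k$ with a flat torus, for $k\geq3$. It also shows that a stable capillary immersion into a wedge of $\R^{n+1}$, $n\geq4$, which avoids the edge, is $SO(n-1)$-invariant for all contact angles.
\end{remark}

\section{Stable capillary surfaces of arbitrary genus in a slab in $\R^3$}

For $k=2$ the right-hand side of \eqref{eq:main} is nonnegative, so other test functions are needed. The surfaces of revolution suggest a choice. On a Delaunay surface, the signed distance $b$ to the axis and the function $s$ satisfy the flux relation $Hb^2-sb=\text{constant}$. On an arbitrary surface we use this relation to define $b$ as a function of $s$. The point $Y=x+b\,\xi/s$ is then a candidate for the axis, and we show that stability forces it to be constant. The test function $\langle Y,\xi\rangle$ is a horizontal analogue of the one used by Barbosa and do Carmo \cite{barbosa-docarmo}.

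\begin{theorem}\label{thm:surfaces}
Let $\psi:\Sigma\to\R^3$ be a stable capillary immersion of a surface of any genus, supported by horizontal planes, with arbitrary contact angles in $(0,\pi)$. Suppose that
\begin{equation}\label{eq:range}
HV\leq0\qquad\text{or}\qquad 2HV\geq\int_\Sigma|\nabla z|^2\,d\Sigma.
\end{equation}
Then $\psi$ is an embedding onto a spherical cap or a Delaunay bridge. In particular, a stable minimal capillary surface in a slab is a piece of a catenoid.
\end{theorem}

\begin{proof}
The open set $U=\{s>0\}$ contains $\partial\Sigma$, so it is not empty. On $U$ write $N=s\omega+ve_3$, where $\omega=\xi/s$. Let $\tau_1=se_3-v\omega$, and let $\tau_2$ be a horizontal unit vector orthogonal to $\omega$. Then $\{\tau_1,\tau_2\}$ is an orthonormal tangent frame, and we put $\sigma_{\alpha\beta}=\sigma(\tau_\alpha,\tau_\beta)$. The horizontal part of the equation $N_\alpha=-\sigma_{\alpha1}\tau_1-\sigma_{\alpha2}\tau_2$ reads
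\[
s_\alpha=v\,\sigma_{\alpha1},\qquad s\,\omega_\alpha=-\sigma_{\alpha2}\,\tau_2.
\]
Let $b$ be a smooth function on $(0,\infty)$ and put $Y=x+b(s)\,\omega$ on $U$. Using $\sigma_{22}=2H-\sigma_{11}$, we obtain
\begin{equation}\label{eq:dY}
\begin{aligned}
dY(\tau_1)&=v\,(b'\sigma_{11}-1)\,\omega-\frac{b\,\sigma_{12}}{s}\,\tau_2,\\
dY(\tau_2)&=v\,b'\sigma_{12}\,\omega+\frac{s+(\sigma_{11}-2H)b}{s}\,\tau_2.
\end{aligned}
\end{equation}
Consequently $\sum_\alpha\big(\langle Y_\alpha,\xi\rangle^2-|Y_\alpha\wedge\xi|^2\big)$ is equal to
\begin{equation}\label{eq:Qb}
Q[b]:=s^2v^2\big((b'\sigma_{11}-1)^2+b'^2\sigma_{12}^2\big)-E[b],
\end{equation}
where
\[
E[b]:=\big(s+(\sigma_{11}-2H)b\big)^2+b^2\sigma_{12}^2.
\]

We now choose
\[
b(s)=\frac{s\pm\sqrt{s^2+t}}{2H},\ \ t\geq0,\quad\text{if }H>0,\qquad\quad b(s)=\frac ts,\ \ t\in\R,\quad\text{if }H=0,
\]
with the sign and the constant $t$ fixed so that
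\begin{equation}\label{eq:balanced2}
\int_Us\,b(s)\,d\Sigma=2V.
\end{equation}
This is clearly possible if $H=0$. If $H>0$, then as $t$ runs over $[0,\infty)$ the integral covers $[H^{-1}\int_\Sigma s^2\,d\Sigma,\infty)$ for the plus sign and $(-\infty,0]$ for the minus sign. Since $s=|\nabla z|$, hypothesis \eqref{eq:range} says that $2V$ lies in one of these intervals.

In all cases $Hb^2-sb$ is constant and $(2Hb-s)^2\geq s^2$. Hence
\begin{equation}\label{eq:ode}
b'=\frac{b}{2Hb-s},\qquad b'\sigma_{11}-1=\frac{s+(\sigma_{11}-2H)b}{2Hb-s}.
\end{equation}
Substituting in \eqref{eq:Qb} and using $1-v^2=s^2$, we find
\begin{equation}\label{eq:sign}
Q[b]=-\Big(1-\frac{s^2v^2}{(2Hb-s)^2}\Big)E[b]\leq-s^2E[b]\qquad\text{on }U.
\end{equation}

The map $Y$ may be singular where $s=0$, so we regularize it. For $0<\ep\leq1$ put
\[
s_\ep=\sqrt{s^2+\ep^2},\qquad b_\ep(s)=\frac{s\,b(s_\ep)}{s_\ep},\qquad Y^\ep=x+\frac{b(s_\ep)}{s_\ep}\,\xi,\qquad f_\ep=\langle Y^\ep,\xi\rangle.
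\]
Then $Y^\ep$ is smooth on $\Sigma$ and equals $x+b_\ep(s)\,\omega$ on $U$. The functions $f_\ep$ are uniformly bounded, vanish outside $U$, and converge on $U$ to $\langle x,\xi\rangle+s\,b(s)$. By \eqref{eq:balanced2}, their integrals tend to $0$. Since $Y^\ep\wedge\xi=x\wedge\xi$ is null, Proposition \ref{prop:identity} with $w=\xi$ gives
\[
\I(f_\ep,f_\ep)=\int_UQ[b_\ep]\,d\Sigma.
\]

The integrands converge pointwise on $U$ to $Q[b]$, and they are uniformly bounded above. Indeed, if $H>0$, then $b$ and $b'$ are bounded on $(0,\sqrt2\,]$. So $b_\ep$ and
\[
s\,b_\ep'=\frac{\ep^2}{s_\ep^2}\,b_\ep+\frac{s^3}{s_\ep^2}\,b'(s_\ep)
\]
are uniformly bounded, and so is $Q[b_\ep]$. If $H=0$, then $b_\ep=ts/s_\ep^2$ satisfies $|s\,b_\ep'|\leq|b_\ep|$ and $|s\,b_\ep|\leq|t|$, whence
\[
Q[b_\ep]=(\sigma_{11}^2+\sigma_{12}^2)\big(v^2(s\,b_\ep')^2-b_\ep^2\big)-2\sigma_{11}\big(v^2s^2b_\ep'+s\,b_\ep\big)-s^4\leq4|t|\max_\Sigma|\sigma|.
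\]
Lemma \ref{lem:limit}, Fatou's lemma and \eqref{eq:sign} now give
\[
0\leq\limsup_{\ep\to0}\I(f_\ep,f_\ep)\leq\int_UQ[b]\,d\Sigma\leq-\int_Us^2E[b]\,d\Sigma.
\]
Thus $E[b]=0$ on $U$, and then $dY=0$ on $U$ by \eqref{eq:dY} and \eqref{eq:ode}. On a component of $U$, the map $Y$ is equal to a constant $a\in\R^2$, and there $(x-a)\wedge\xi=-b\,\omega\wedge\xi=0$. Since $(x-a)\wedge\xi$ is null, it vanishes on all of $\Sigma$ by unique continuation. Proposition \ref{prop:rotational} concludes the proof.
\end{proof}

\begin{remark}\label{rem:open}
We expect Theorem \ref{thm:surfaces} to hold in a slab without hypothesis \eqref{eq:range}, but we have not been able to prove this. Among Delaunay bridges, \eqref{eq:range} holds for the pieces of nodoids, spheres and catenoids, and it fails for those of unduloids and cylinders. Consider a stable surface in a slab of $\R^3$, with one contact angle on each wall, which is not a surface of revolution. It must satisfy
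\[
0<2HV<\int_\Sigma|\nabla z|^2\,d\Sigma.
\]
It must also have positive genus, by \cite[Theorem 3.1]{ainouz-souam}, and it cannot have free boundary, by \cite{ros}. If the two angles are equal and acute, the index estimate of Hong and Saturnino \cite[Corollary 1.2]{hong-saturnino} shows moreover that its genus is one.
\end{remark}

\section{Stable capillary hypersurfaces with several contact angles in a half-space}

The proof in \cite{souam-planar} that a stable capillary immersion supported by a hyperplane is a spherical cap uses the test function $1+H\langle\psi,N\rangle+\cos\theta\,\langle N,e_{n+1}\rangle$. It therefore needs the same angle $\theta$ on all boundary components. In Remark 3.3 of that paper, Souam asks whether the result persists when the angle is only locally constant, and notes that it does for surfaces of genus zero in $\R^3$. Our test functions do not involve the angles, and they give a complete answer. The hypersurface is not required to lie on one side of the hyperplane.

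\begin{theorem}\label{thm:halfspace}
Let $\psi:\Sigma\to\R^{n+1}$, $n\geq2$, be a capillary immersion with non-empty boundary contained in a hyperplane, the contact angle being constant along each component of $\partial\Sigma$.

If $\psi$ is stable, then it is an embedding onto a spherical cap.
\end{theorem}

\begin{proof}
We may assume that the hyperplane is $\{z=0\}$. The boundary of a Delaunay bridge lies at two different heights, so for $n\geq3$ the result follows from Theorem \ref{thm:slab}. For $n=2$ it follows in the same way from Theorem \ref{thm:surfaces}, once we check \eqref{eq:range}.

Let $v=\langle N,e_3\rangle$. The vector field $ze_3-x_1e_1$ is the curl of $x_1z\,e_2$, which vanishes along $\partial\Sigma$. By Stokes' theorem and Lemma \ref{lem:volume},
\[
\int_\Sigma zv\,d\Sigma=\int_\Sigma x_1\xi_1\,d\Sigma=-V.
\]
Since $\Delta z=2Hv$ on $\Sigma$ and $z=0$ on $\partial\Sigma$, we obtain
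\[
\int_\Sigma|\nabla z|^2\,d\Sigma=-2H\int_\Sigma zv\,d\Sigma=2HV.
\]
So \eqref{eq:range} holds.
\end{proof}

\end{document}
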